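\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\loc}{\operatorname{loc}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}

\title{\textbf{\scshape Quasisymmetric distortion\\ by the length--area method}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\footnotetext{\textit{} }

\begin{abstract}
We give a short real-variable proof of the Prause--Smirnov bounds for the Hausdorff dimension
of quasisymmetric images of subsets of the line. Holomorphic motions, thermodynamic formalism and
the Schwarz lemma are replaced by one integration by parts and the Cauchy--Schwarz inequality.
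\end{abstract}

\section{Introduction}

Let $0\le k<1$. By a \emph{$k$-quasiconformal} map we mean a homeomorphism $\phi$ of class
$W^{1,2}_{\loc}$ between plane domains for which
\begin{equation}
\label{eq:qc}
|\bar\partial\phi|\le k\,|\partial\phi| \quad\text{almost everywhere.}
\end{equation}
An increasing homeomorphism of $\R$ is \emph{$k$-quasisymmetric} if it is the restriction of a
$k$-quasiconformal self-map of $\C$. Such an extension preserves the upper half-plane $\C_+$,
and by reflection it can be taken to commute with complex conjugation.

Beurling and Ahlfors \cite{beurling-ahlfors} discovered that quasisymmetric maps can be singular,
and Tukia \cite{tukia} showed that they can send a set of full measure to a set of arbitrarily small
Hausdorff dimension. For general planar sets, the sharp distortion of dimension in terms of $k$ was
found by Astala \cite{astala}. Better bounds hold when the line is preserved. Following
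\cite{prause,smirnov}, Prause and Smirnov \cite{prause-smirnov} obtained such bounds for sets of
every dimension.

To state their theorem, write $\dim$ for Hausdorff dimension. For $\delta\in[0,1]$ put
$\ell=\sqrt{1-\delta}$ and
\begin{equation}
\label{eq:Delta}
\Delta(\delta,\kappa)=\frac{\delta\,(1-\kappa^2)}{(1+\kappa\ell)^2}
=1-\left(\frac{\ell+\kappa}{1+\kappa\ell}\right)^2,\qquad -1<\kappa<1.
\end{equation}
Set also $\Delta^*(\delta,k)=\Delta(\delta,-\min\{k,\ell\})$. This equals $1$ when $\ell\le k$.

\begin{thm}[Prause--Smirnov]
\label{thm:main}
If $\phi\colon\R\to\R$ is $k$-quasisymmetric, $0\le k<1$, and $E\subset\R$ is any set with
$\dim E=\delta$, then
\[
\Delta(\delta,k)\le\dim\phi(E)\le\Delta^*(\delta,k).
\]
\end{thm}

The proof in \cite{prause-smirnov} solves a family of Beltrami equations to embed $\phi$ in a
holomorphic motion. It then builds a holomorphic function from the entropy and the Lyapunov exponent
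of a moving Cantor set, and estimates this function by a three-point Schwarz--Pick lemma.
Fuhrer, Ransford and Younsi \cite{fry} replaced the thermodynamic formalism by a theory of
inf-harmonic functions, and obtained the same bounds for upper box and packing dimension.
Their argument also rests on holomorphic motions. See \cite{tyson} for a recent survey.

In this note we prove Theorem~\ref{thm:main} without deforming the map. A conformal change of
coordinates turns $\phi$ into a map $f=u+iv$ commuting with a translation. We integrate a power of
$v$ along horizontal lines and compare the result with a weighted area. The constant $k$ enters the
exponents only through the pointwise inequality
\begin{equation}
\label{eq:trace}
(u_x+v_y)^2\le 4|\partial f|^2\le\frac{4J}{1-k^2},
\end{equation}
where $J=u_xv_y-u_yv_x=|\partial f|^2-|\bar\partial f|^2$ is the Jacobian. This is immediate from
\eqref{eq:qc}, since $u_x+v_y=2\operatorname{Re}\partial f$.

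We need only the basic properties of quasiconformal maps \cite{aim,lehto-virtanen}.
The class of $k$-quasiconformal maps is preserved by taking inverses, by reflection, by extension
over a point and by composition with conformal maps, and for $k=0$ it consists of conformal maps.
Moreover, there is $H=H(k)$ such that every $k$-quasiconformal $f\colon\C\to\C$ satisfies
\begin{equation}
\label{eq:qs}
|a-z|\le|b-z|\quad\Longrightarrow\quad|f(a)-f(z)|\le H\,|f(b)-f(z)|,
\end{equation}
see \cite[Theorem 3.5.3]{aim}. The value of $H$ plays no role.

The method is a weighted form of the length--area argument of Gr\"otzsch and Ahlfors.
Deriving a differential inequality for an area from Green's formula goes back to Morrey's proof of
H\"older continuity \cite{morrey}. Becker and Pommerenke \cite{becker-pommerenke} estimated the
dimension of quasicircles through a differential inequality for other integral means, those of the
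derivative of a conformal map; see \cite[Section 7]{ivrii} for a version in periodic coordinates.
The integral means we use are essentially those of \cite[Section 3]{prause-smirnov}, and the final
covering argument is of the standard kind found in \cite{gehring-vaisala}. What appears to be new
is inequality \eqref{eq:key} below and the monotonicity it implies.

Theorem~\ref{thm:main} is proved in full in Section 2. Section 3 records two by-products.
We do not address the sharpness of the bounds.

\section{Quasisymmetric expansion}

The theorem rests on the following estimate.

\begin{prop}
\label{prop:means}
Let $f=u+iv\colon\C\to\C$ be $k$-quasiconformal, with $f(\C_+)=\C_+$ and $f(z+\pi)=f(z)+\pi$.
Let $t,q>1$ be related by
\begin{equation}
\label{eq:tq}
1-\frac1q=(1-k^2)\left(1-\frac1t\right).
\end{equation}
Then, with a constant $C$ independent of $y$,
\[
\int_0^\pi v(x+iy)^t\,dx\le C\,y^q,\qquad 0<y\le\pi.
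\]
\end{prop}

\begin{proof}
Denote the common value in \eqref{eq:tq} by $\theta$. For $y\ge0$ consider the
\emph{integral mean} and the \emph{weighted area}
\[
I(y)=\int_0^\pi v(x+iy)^t\,dx,\qquad
A(y)=(t-1)\iint_{(0,\pi)\times(0,y)}v^{t-2}J .
\]
We have $I(0)=0$ and $I(y)>0$ for $y>0$. Since $v$ is continuous and belongs to
$W^{1,2}_{\loc}(\C)$, the function $I$ is locally absolutely continuous. So is $A$, which is finite
by Lemma~\ref{lem:green} below. For almost every $y>0$,
\[
A=\int v^{t-1}u_x\,dx,\qquad
\frac{I'}{t}=\int v^{t-1}v_y\,dx,\qquad
\frac{A'}{t-1}=\int v^{t-2}J\,dx,
\]
where the integrals are taken over $0<x<\pi$ at height $y$. The first identity is Green's formula,
verified in Lemma~\ref{lem:green}, and the other two come from differentiating the definitions.
Add the first two, and apply the Cauchy--Schwarz inequality and then \eqref{eq:trace}:
\begin{equation}
\label{eq:key}
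\left(A+\frac{I'}{t}\right)^2
\le I\int v^{t-2}(u_x+v_y)^2\,dx
\le\frac{4IA'}{(1-k^2)(t-1)}=\frac{4IA'}{\theta t}.
\end{equation}

We use this inequality twice. First, since $A\ge0$, it gives $(\sqrt I\,)'\le\sqrt{tA'/\theta}$.
Integrating from $0$ to $y$ and using Cauchy--Schwarz again, we get
\begin{equation}
\label{eq:IA}
I(y)\le\frac t\theta\,y\,A(y).
\end{equation}
In particular $A(y)>0$ for $y>0$. Second, the left side of \eqref{eq:key} is at least $4AI'/t$.
Hence $\theta I'/I\le A'/A$ almost everywhere, which means that
\[
A/I^\theta\ \text{ is nondecreasing on }(0,\infty).
\]
Dividing \eqref{eq:IA} by $I(y)^\theta$, we conclude that for $0<y\le\pi$
\[
I(y)^{1/q}=I(y)^{1-\theta}\le\frac t\theta\,\frac{A(y)}{I(y)^\theta}\,y
\le\frac t\theta\,\frac{A(\pi)}{I(\pi)^\theta}\,y. \qedhere
\]
\end{proof}

It remains to justify Green's formula for a map that need not be smooth.

\begin{lem}
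\label{lem:green}
In the setting above, $A$ is finite, and for almost every $y>0$
\[
A(y)=\int_0^\pi (v^{t-1}u_x)(x+iy)\,dx.
\]
\end{lem}

\begin{proof}
For $\varepsilon>0$ let $w=\max\{v,\varepsilon\}^{t-1}-\varepsilon^{t-1}$. This function is in
$W^{1,2}_{\loc}(\C)$ and vanishes in the lower half-plane. In the sense of distributions,
\[
(wu_x)_y-(wu_y)_x=u_xw_y-u_yw_x=(t-1)\,v^{t-2}J\,\mathbf 1_{\{v>\varepsilon\}} .
\]
The first equality is clear for smooth $u,w$ and extends to $W^{1,2}_{\loc}$ by mollification.
The second is the chain rule. As $w$ and $\nabla u$ are $\pi$-periodic, integration over a period
in $x$ removes the term $(wu_y)_x$. Integrating next in $y$, we find for almost every $y>0$
\[
\int_0^\pi (wu_x)(x+iy)\,dx
=(t-1)\iint_{(0,\pi)\times(0,y)}v^{t-2}J\,\mathbf 1_{\{v>\varepsilon\}} .
\]
Let $\varepsilon\downarrow0$ along a sequence, using dominated convergence on the left and monotone
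convergence on the right. This proves the formula. It also shows that the nondecreasing function
$A$ is finite almost everywhere, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the upper bound. It is trivial if $\ell\le k$, and also if $k=0$, when $\phi$ is
affine. So assume $0<k<\ell$.

\medskip
\emph{Periodic coordinates.}
Extend $\phi$ symmetrically to $\C$. After composing with a real affine map, we may assume that
$\phi$ fixes $i$, and hence $-i$. The map $\cot\colon\C\to\widehat\C\setminus\{\pm i\}$ is a universal
covering whose deck group is generated by $z\mapsto z+\pi$. Since $\phi$ fixes $\infty=\cot0$, it
lifts to a $k$-quasiconformal map $f\colon\C\to\C$ with
\[
\cot\circ f=\phi\circ\cot,\qquad f(0)=0.
\]
Like $\phi$, the lift preserves both half-planes. It satisfies $f(z+\pi)=f(z)+\pi$, because $\phi$
preserves orientation and fixes each puncture. The diffeomorphism $\cot\colon(0,\pi)\to\R$ does not
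change dimensions, so we may replace $\phi$ by $f$ and assume that $E\subset(0,\pi)$.

\medskip
\emph{Images of intervals.}
Let $Q\subset\R$ be an interval of length $|Q|=y$, let $x\in Q$, and put $z=x+iy$.
The point $b=f^{-1}(u(z))$ is real, so $|x-z|\le|b-z|$. For every $a\in Q$, two applications of
\eqref{eq:qs} give
\[
|f(a)-f(x)|\le H\,|f(z)-f(x)|\le H^2\,|f(z)-f(b)|=H^2v(z).
\]
Thus $|f(Q)|\le2H^2v(x+iy)$ for all $x\in Q$. Raise this to the power $t$, average over $x\in Q$, and
sum over the dyadic subintervals of $[0,\pi]$ of length $y=2^{-n}\pi$. For $t,q>1$ as in
\eqref{eq:tq}, Proposition~\ref{prop:means} yields
\begin{equation}
\label{eq:dyadic}
\sum_{|Q|=2^{-n}\pi}|f(Q)|^t\le C\,2^{-n(q-1)},\qquad n\ge0.
\end{equation}

\medskip
\emph{Covering.}
Let $s>\delta$ and $ts/(s+q-1)<d<t$. Distinguishing whether or not $|f(Q)|^d\le|Q|^s$, we see that
\begin{equation}
\label{eq:split}
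|f(Q)|^d\le|Q|^s+|f(Q)|^t\,|Q|^{-s(t-d)/d}.
\end{equation}
Since $s(t-d)/d<q-1$, by \eqref{eq:dyadic} the last term has a finite sum $M$ over \emph{all} dyadic
subintervals of $[0,\pi]$. As $s>\dim E$, there are arbitrarily fine covers of $E$ by distinct dyadic
intervals with $\sum|Q|^s\le1$. Their images are arbitrarily fine covers of $f(E)$ with
$\sum|f(Q)|^d\le1+M$. Hence $\dim f(E)\le d$, and taking the infimum over $d$ and $s$ gives
\[
\dim f(E)\le\frac{t\,\delta}{\delta+q-1}=\frac{t\,\delta}{q-\ell^2}.
\]
Now choose
\[
q=\frac\ell k,\qquad t=\frac{\ell\,(1-k^2)}{k\,(1-k\ell)}.
\]
Then $(1-k^2)(1-1/t)=1-k/\ell>0$, so $t,q>1$ and \eqref{eq:tq} holds. Since
$q-\ell^2=\ell(1-k\ell)/k$, we obtain the upper bound
\[
\dim f(E)\le\frac{\delta\,(1-k^2)}{(1-k\ell)^2}=\Delta^*(\delta,k).
\]

\medskip
\emph{The lower bound.}
Return to the original $\phi$ and $E$, with no restriction on $k$ and $\ell$, and put
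$m=\sqrt{1-\dim\phi(E)}$. By \eqref{eq:Delta}, the upper bound says that
$m\ge(\ell-k)/(1-k\ell)$, that is, $\ell\le(m+k)/(1+km)$. Applied to $\phi^{-1}$ and the set
$\phi(E)$, it gives $m\le(\ell+k)/(1+k\ell)$. This is the inequality
$\dim\phi(E)\ge\Delta(\delta,k)$.
\end{proof}

\section{Related spectra and dimensions}

\paragraph{Integral means spectrum.}
In \cite[Section 3]{prause-smirnov}, the growth exponents of integral means of quasiconformal
self-maps of the unit disk $\D$ are estimated by a Legendre transform of the dimension bounds.
For $t>1$, Proposition~\ref{prop:means} gives such an estimate directly.

\begin{cor}
Let $\phi$ be a $k$-quasiconformal map of $\D$ onto itself and let $t>1$. Then, as $r\to1$,
\[
\int_{|z|=r}\left(\frac{1-|\phi(z)|}{1-r}\right)^t|dz|=O\big((1-r)^{-\beta}\big),
\qquad \beta=\frac{k^2\,t\,(t-1)}{1+k^2(t-1)}.
\]
\end{cor}

\begin{proof}
Composing with an automorphism of $\D$ changes $1-|\phi|$ by a bounded factor, so assume
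$\phi(0)=0$. Extend $\phi$ by reflection and write $\phi(e^{2iz})=e^{2if(z)}$. The lift $f=u+iv$
satisfies the hypotheses of Proposition~\ref{prop:means}. On the circle of radius $r=e^{-2y}$ we have
$1-|\phi|=1-e^{-2v}\le2v$, while $1-r\sim2y$. The integral is therefore $O(y^{q-t})$, and
$t-q=\beta$ by \eqref{eq:tq}.
\end{proof}

For $1<t\le1+1/k$ this is the exponent of \cite{prause-smirnov}, with no $\varepsilon$ added to it.
For larger $t$ the linear bound stated there is better.

\paragraph{Box and packing dimension.}
The proof in Section 2 also recovers \cite[Theorem 1.13]{fry}.

\begin{cor}[Fuhrer--Ransford--Younsi]
Theorem~\ref{thm:main} remains true for the upper box dimension of bounded sets, and for packing
dimension.
\end{cor}

\begin{proof}
For upper box dimension only the covering step changes, since $\cot$ is bi-Lipschitz on compact
subintervals of $(0,\pi)$. If $s$ exceeds the upper box dimension of $E$, then $\sum|Q|^s$ converges
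when taken over all dyadic intervals meeting $E$. By \eqref{eq:split}, so does $\sum|f(Q)|^d$.
Hence only $O(r^{-d})$ of these intervals have $|f(Q)|>r$. For small $r$, the maximal ones with
$|f(Q)|\le r$ are children of such intervals, and they cover $E$. So $f(E)$ is covered by
$O(r^{-d})$ intervals of length at most $r$, and its upper box dimension is at most $d$.

The packing dimension of $E$ is the infimum, over countable covers of $E$ by bounded sets, of the
supremum of their upper box dimensions \cite[Section 2]{fry}. As $\Delta^*$ is continuous and
nondecreasing in $\delta$, the upper bound carries over. In both cases the lower bound follows by
passing to $\phi^{-1}$, as before.
\end{proof}

\end{document}
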